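\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\oY}{\overline{Y}}

\title{Equidistribution of Frobenius eigenvalues\\ on curves and surfaces}
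\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the Frobenius eigenvalues on each intersection cohomology group of a curve or surface over a finite field, with coefficients in growing representations of a monodromy group, have a limiting measure. It is the sum of a rational density and finitely many atoms. This extends and sharpens a theorem of Thorne for curves.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns a theorem of Thorne \cite{Tho15}, which carries Serre's theorem on Hecke eigenvalues in growing weight \cite{Ser97} over to general curves over finite fields. Let $X_0$ be a geometrically integral projective variety over $\bbF_q$, let $U_0 \subset X_0$ be a smooth dense open subset, and let $G \neq 1$ be a connected semi-simple group over $\Ql$. Let
\[ \rho_0 : \pi_1(U_0) \to G(\Ql) \]
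be a continuous homomorphism whose restriction $\rho$ to the geometric fundamental group has Zariski dense image. A representation $\xi$ of $G$ gives a lisse sheaf $\cF_\xi$ on $U$. Throughout, $\xi_1, \xi_2, \dots$ are irreducible representations of $G$ with highest weights $\lambda_i$ and a common central character $\omega$. We fix $\iota : \Ql \cong \mathbb{C}$.

\begin{theorem}[Thorne]\label{thm_thorne}
Let $X$ be a smooth curve. Assume that $\langle \lambda_i, \alpha^\vee \rangle \to \infty$ for every simple root $\alpha$, and that $e = \lim h^1(X, j_\ast \cF_{\xi_i}) / \dim \xi_i$ is non-zero, as it is in genus at least $2$. Then the eigenvalues of $q^{-1/2}\Frob_q$ on $H^1(X, j_\ast \cF_{\xi_i})$ become equidistributed for some measure on $S^1$.
\end{theorem}

We ask whether these hypotheses are needed, what the limit looks like, and what happens in higher dimension. The intersection cohomology group $IH^m(X, \cF_\xi)$ is pure of weight $m$, so we can define a measure on $S^1$ by
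\[ \nu^m_\xi = \frac{1}{\dim \xi} \sum_a \delta_{q^{-m/2} \iota(a)}, \]
where $a$ runs over the eigenvalues of $\Frob_q$ on this group, with multiplicity. If $\nu^m_{\xi_i}$ converges weakly to $\nu \neq 0$, then the normalized eigenvalues become equidistributed for $\nu/\nu(1)$.

If $\xi$ has highest weight $\lambda$, let $\|\xi\|$ be the minimum, over the simple factors of $G$, of the sum of $\langle \lambda, \alpha^\vee \rangle$ over the simple roots of that factor. \emph{From now on we assume only that $\|\xi_i\| \to \infty$.} For almost simple $G$ this says that $\dim \xi_i \to \infty$.

\begin{theorem}[Theorem \ref{thm_curves}]\label{thm_intro_curves}
Let $X$ be a smooth curve, of any genus. Then $\nu^1_{\xi_i}$ converges to a non-zero measure $\nu^1$, whose density is a rational function without poles on $S^1$. Uniformly in arcs $I \subset S^1$, we have
\[ \frac{\nu^1_{\xi_i}(I)}{\nu^1_{\xi_i}(S^1)} = \frac{\nu^1(I)}{\nu^1(S^1)} + O\left( \frac{1}{\log \|\xi_i\|} \right). \]
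\end{theorem}

Thorne found analytic densities for elliptic surfaces and Kloosterman sheaves, using special features of those examples. The error term has the shape obtained by Murty and Sinha \cite{MS09} for modular forms.

Our main result is in higher dimension. It makes no assumption on the singularities of $X$ or the ramification of $\rho$. We call $\rho$ \emph{fibred} if it has finite image on the generic fibre of a rational map to a curve (Definition \ref{defn_fibred}).

\begin{theorem}[Theorems \ref{thm_degree_one} and \ref{thm_surfaces}]\label{thm_intro_main}
\leavevmode
\begin{enumerate}
\item In any dimension $d$, the measures $\nu^1_{\xi_i} = \nu^{2d-1}_{\xi_i}$ converge to a measure $\nu^1$ with rational density. It is zero if $\rho$ is not fibred.
\item Let $X$ be a surface. Then $\nu^m_{\xi_i}$ converges to a measure $\nu^m$ for every $m$. The measure $\nu^2$ is the sum of a rational density and finitely many atoms at roots of unity. If $U = X$, its mass is $\chi(X) + 2\nu^1(1)$.
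\end{enumerate}
\end{theorem}

The description of the shape of $\nu^2$ uses the preprint \cite{Ked26}; nothing else does. Unlike the measure on a curve, $\nu^2$ can vanish, and it can have atoms (\S \ref{sec_examples}). One would like convergence in all degrees and all dimensions. We do not prove it for $d \geq 3$ and $2 \leq m \leq 2d-2$. For Hecke eigenvalues on higher rank groups, related results follow from the automorphic trace formula \cite{ST16}, which is not available here.

The difficulty in higher dimension is that the Lefschetz formula sees only an alternating sum, which does not determine the individual measures. We therefore have to show that $\dim IH^1 = o(\dim \xi_i)$ unless $\rho$ is fibred. The model for this is Gromov's theorem on K\"ahler groups with non-zero first $L^2$-Betti number \cite{Gro89}. We pass to a tower of finite covers, and use cup products and Pl\"unnecke's inequality to show that a large $H^1$ would have too few distinct Frobenius eigenvalues.

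The paper is arranged as follows. Sections \ref{sec_circle} and \ref{sec_groups} contain preliminaries on measures and characters, and \S \ref{sec_curves} treats curves. In \S \ref{sec_iwasawa} we compare growing weight with growing level. The two parts of Theorem \ref{thm_intro_main} are proved in \S \ref{sec_degree_one} and \S \ref{sec_surfaces}, and \S \ref{sec_examples} gives examples.

\subsection{Notation}
We write $p$ for the characteristic and $k = \overline{\bbF}_q$; dropping a subscript $0$ means base change to $k$. We usually suppress $\iota$. Cohomology has coefficients in $\Ql$ unless others are shown. Implied constants do not depend on $\xi$. A sequence of vector spaces attached to representations $\sigma_i$ is \emph{negligible} if the dimensions are $o(\dim \sigma_i)$. We use the theory of weights \cite{Del80, BBD82} freely. In particular, $IH^1(X, \cF_\xi)$ is the weight one part of $H^1(U, \cF_\xi)$, and is a birational invariant.

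\section{Measures on $S^1$}\label{sec_circle}

Measures are finite and positive, and $\mu$ is the Haar probability measure.

\begin{proposition}\label{prop_moments}
Let $\nu_i$ be measures such that $m_n = \lim_i \nu_i(z^n)$ exists for all $n \geq 0$. Then $\nu_i$ converges weakly to a measure $\nu$. Suppose that $m_n = \sum_j c_j \beta_j^n$ for $n \geq 1$, a finite sum with distinct $\beta_j$ and non-zero $c_j$. Then
\[ \nu = F \, d\mu + \sum_{|\beta_j| = 1} c_j \delta_{\beta_j}, \]
where $F$ is a rational function without poles on $S^1$.
\end{proposition}
\begin{proof}
Convergence follows from the density of trigonometric polynomials. As $m_n$ is bounded, $|\beta_j| \leq 1$. For $\beta \in S^1$ the Ces\`aro means of $m_n \beta^{-n}$ tend to $\nu(\{\beta\})$, which identifies the atoms. The Fourier series of what remains is a finite sum of convergent geometric series.
\end{proof}

We also need the Erd\H{o}s--Tur\'an inequality in the following form. If $\nu', \nu$ are probability measures and $\nu$ has bounded density, then for every arc $I$ and every $N \geq 1$,
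\begin{equation}\label{eqn_ET}
|\nu'(I) - \nu(I)| \ll_\nu \frac{1}{N} + \sum_{n=1}^N \frac{|\nu'(z^n) - \nu(z^n)|}{n}.
\end{equation}
This follows on integrating Selberg's majorant and minorant of $I$ \cite[Ch.~1]{Mon94}.

\section{Elements of semi-simple groups}\label{sec_groups}

Fix a maximal torus $T$, a system of positive roots, and a Chevalley lattice $\mathfrak{g}_\bbZ$ with root vectors $e_\beta$. For $\xi$ of highest weight $\lambda$, put $k_\beta = \langle \lambda, \beta^\vee \rangle$. Weyl's dimension formula gives
\begin{equation}\label{eqn_weyl} \prod_{\beta > 0} (k_\beta + 1) \ll \dim \xi. \end{equation}
Write $g = g_s g_u$ for the Jordan decomposition. Call $g$ \emph{unitary} if its eigenvalues in a faithful representation have complex absolute value $1$. Estimates of the following kind are known (see \cite{Hare98, CC09, BS25}, and \cite[\S 3]{Tho15} for nilpotent elements); we give a short proof of the uniform version we need.

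\begin{proposition}\label{prop_characters}
Let $\xi$ be irreducible with $\|\xi\| \geq 1$.
\begin{enumerate}
\item If $g$ is unitary, $g_s \in T$, and $\alpha$ is a root with $\alpha(g_s) \neq 1$, then
$|\tr \xi(g)| \ll \dim \xi / (\|\xi\| \cdot |1 - \alpha(g_s)|)$.
\item The invariants and coinvariants in $\xi$ of an infinite subgroup of $G$ have dimension $O(\dim \xi / \|\xi\|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Decompose $\xi$ into $\alpha$-strings, that is, irreducible representations of the group generated by $T$ and the root groups of $\pm\alpha$. Let $\beta$ be the dominant Weyl conjugate of $\alpha$. The number of strings is $\dim \xi / e_{-\beta}\xi$, and $k_\beta \geq \|\xi\|$. The graded module of $\xi$ for the Poincar\'e--Birkhoff--Witt filtration is a quotient of $\Ql[y_\gamma : \gamma > 0]/(y_\gamma^{k_\gamma+1})$, where $y_\gamma$ is the symbol of $e_{-\gamma}$. By (\ref{eqn_weyl}), the number of strings is at most $\prod_{\gamma \neq \beta}(k_\gamma+1) \ll \dim \xi / \|\xi\|$.

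Each string contributes at most $2/|1 - \alpha(g_s)|$ to the trace, which gives the first part. The Zariski closure of an infinite subgroup contains $\mathbb{G}_m$ or $\mathbb{G}_a$. A copy of $\mathbb{G}_m$ in $T$ on which $\alpha$ is non-trivial fixes at most a line in each $\alpha$-string. The closure of a non-zero nilpotent orbit contains a root vector, so the case of $\mathbb{G}_a$ follows by semicontinuity. For coinvariants, dualize.
\end{proof}

Put $\varphi(g) = \omega(g_s)$ if $g_s$ is central, and $\varphi(g) = 0$ otherwise. Then for unitary $g$,
\begin{equation}\label{eqn_phi} \lim_{i \to \infty} \tr \xi_i(g) / \dim \xi_i = \varphi(g). \end{equation}

\begin{proposition}\label{prop_periodic}
Let $g$ normalize a finite subgroup $J \subset G$. The mean of $\varphi$ on $g^n J$ is a periodic function of $n \geq 1$, and is zero if $g_s$ has infinite order.
\end{proposition}
\begin{proof}
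A power of $g$ centralizes $J$, so $g_u$ does. Hence $(g^n j)_s = g_s^n j$ for $j \in J$. If this element is central, then $g_s$ has finite order, and both claims follow.
\end{proof}

The image $\Pi$ of $\rho_0$ is a compact $l$-adic Lie group. The radical of its Lie algebra $\mathfrak{h}$ spans a solvable ideal of $\mathfrak{g}$, so $\mathfrak{h}$ is semi-simple. The image of $\rho$ is normal in $\Pi$ with abelian quotient, hence open. Call an open subgroup $\Gamma$ of the image of $\rho$ \emph{small} if $\Gamma = \exp L$ for a lattice $L \subset \mathfrak{h}$ with $[L, L] \subset l^2 L$ and $L \subset l^3 \mathfrak{g}_{\Zl}$. Small subgroups are uniform pro-$l$ groups \cite{DDMS99}, in particular torsion-free. Every open subgroup of $\Pi$ has a small normal subgroup. We write $\Gamma_n = \exp(l^n L)$.

\begin{proposition}\label{prop_zero_sum}
If $\Gamma$ is small, there are $r \geq 1$ and $\gamma_1, \dots, \gamma_r \in \Gamma$ such that $\sum_j \Ad(\gamma_j) = 0$ on $\mathfrak{h}$.
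\end{proposition}
\begin{proof}
Let $\mathcal{B}$ be the $\bbQ_l$-algebra spanned by $\Ad(\Gamma)$. It contains $\ad(\mathfrak{h})$, and the left ideal $\mathcal{B} \ad(\mathfrak{h})$ contains the Casimir operator, which is $1$. So for large $s$ the map $\Gamma^s \to \mathcal{B}$, $(\gamma_j) \mapsto \sum \Ad(\gamma_j)$, is somewhere a submersion. Its image contains a coset $b + \mathcal{B}'$ of an open subgroup. If $l^c b \in \mathcal{B}'$, we can take $r = s l^c$.
\end{proof}

\section{Frobenius eigenvalues on curves}\label{sec_curves}

We use the following consequences of the Langlands correspondence.

\begin{theorem}\label{thm_companions}
Let $S_0$ be smooth and connected over $\bbF_q$, and consider an irreducible lisse sheaf on $S_0$ with trivial determinant.
\begin{enumerate}
\item \textup{(\cite{Laf02, Del12})} The characteristic polynomials of Frobenius have coefficients in one number field. There is an integer $c$ such that, for each eigenvalue $a$ at a point of $S_0(\bbF_{q^n})$, the number $q^{cn} a$ is an algebraic integer and all conjugates of $a$ have absolute value $1$.
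\item \textup{(\cite{Abe18} for curves, \cite{Ked26} in general)} For each place of this field above $p$, there is an overconvergent $F$-isocrystal with the same characteristic polynomials.
\end{enumerate}
\end{theorem}

The next argument is that of Koshikawa \cite{Kos17}; compare also \cite{DK17}.

\begin{proposition}\label{prop_torsion_locus}
Let $S_0$ be smooth and connected, and let $\pi_1(S_0) \to G(\Ql)$ be continuous with Zariski dense image. The closed points at which the semi-simple part of Frobenius has finite order are those of a proper closed subset of $S_0$. These orders are bounded.
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm_companions} to the summands of a faithful representation. By Kronecker's theorem, the order is finite if and only if all slopes vanish, at all places above $p$. The slopes sum to zero, so this says that each Newton polygon is as high as possible. That is a closed condition \cite[Theorem 2.3.1]{Kat79}. The roots of unity which occur have bounded degree, so their orders divide some $N$. If the closed set were $S_0$, then by Chebotarev $g^N$ would be unipotent for all $g \in G$, which is absurd.
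\end{proof}

Now let $X$ be a smooth curve. For $x \in X_0(\bbF_{q^n})$, choose an inertia group $I_x$ and a Frobenius lift $\phi_x$. Let $\varphi(x)$ be the mean of $\varphi$ on $\rho_0(\phi_x I_x)$ if $\rho(I_x)$ is finite, and $0$ otherwise. For a subgroup $J \subset G$, let $\delta(J)$ be the mean of $\varphi$ on $J$ if $J$ is finite, and $0$ otherwise. Using the upper ramification filtration, put
\[ \tau_n = \sum_{x \in X_0(\bbF_{q^n})} \varphi(x), \qquad e = -\chi(X) + \sum_{x \in (X - U)(k)} \int_{-1}^\infty \big( 1 - \delta(\rho(I_x^u)) \big) \, du. \]

\begin{theorem}\label{thm_curves}
We have $e > 0$, and $(\tau_n)_{n \geq 1}$ is periodic. The measures $\nu^1_{\xi_i}$ converge to $\nu^1 = F \, d\mu$, where $F$ is the rational function
\[ F(z) = e - \sum_{n \geq 1} q^{-n/2} (\tau_n z^{-n} + \overline{\tau}_n z^n). \]
The estimate of Theorem \ref{thm_intro_curves} holds.
\end{theorem}
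\begin{proof}
Write $\xi = \xi_i$. The sheaf $j_\ast \cF_\xi$ has no $H^0$ or $H^2$, so the Grothendieck--Ogg--Shafarevich formula reads
\[ h^1(X, j_\ast \cF_\xi) = -\chi(X) \dim \xi + \sum_x \int_{-1}^\infty (\dim \xi - \dim \xi^{I_x^u}) \, du. \]
Only finitely many groups $\rho(I_x^u)$ occur, and they are trivial for large $u$. Proposition \ref{prop_characters} gives $\nu^1_\xi(1) = e + O(1/\|\xi\|)$.

We show that $e > 0$. Let $\Gamma$ be a small normal subgroup of $\Pi$; it embeds in the adjoint group. Let $X(n) \to X$ be the connected Galois cover whose group is the adjoint image of $\rho$ modulo $\Gamma_n$. If $\overline{J}$ is the adjoint image of $J$, then $\delta(J) \leq 1/|\overline{J}|$. Comparing the definition of $e$ with the Euler characteristic formula for the regular representation of the covering group, we obtain
\[ e \geq -\chi(X(n)) / \deg(X(n)/X). \]
So it is enough that some $X(n)$ have genus at least $2$. The $l$-group $\Gamma/\Gamma_n$ acts faithfully on $X(n)$. If the genus is at most $1$, then, as $l \neq p$, this group has an abelian normal subgroup of index at most $24$. This cannot hold for all $n$, since $\mathfrak{h}$ is not abelian.

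Next let $x \in X_0(\bbF_{q^n})$ with $\rho(I_x)$ finite, and let $g \in \rho_0(\phi_x I_x)$. Put $N = [\Pi : \Gamma]$. On the cover defined by $\Gamma$, the homomorphism $\rho_0$ is unramified above $x$, and $g^N$ is the Frobenius element of an $\bbF_{q^{nN}}$-point. So $g$ is unitary. We claim that if $g_s$, conjugated into $T$, is not central, then
\[ \max_\alpha |1 - \alpha(g_s)| \geq c^{-n} \]
for a constant $c > 1$. If $g_s^N$ is central, this holds because the $\alpha(g_s)$ are $N^{\text{th}}$ roots of unity. Otherwise $\dim G - \tr \Ad(g^N) = \sum_\alpha (1 - \alpha(g_s)^N)$ is non-zero. By Theorem \ref{thm_companions} it lies in a fixed number field, with bounded conjugates and denominator $q^{O(n)}$. Taking its norm proves the claim.

If $\rho(I_x)$ is infinite, the eigenvalues of $\phi_x$ on $\xi^{I_x}$ have absolute value at most $1$, so the trace is $O(\dim \xi/\|\xi\|)$. The Lefschetz formula and Proposition \ref{prop_characters} now give, with a larger $c$,
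\[ |\nu^1_\xi(z^n) + q^{-n/2} \tau_n| \leq c^n / \|\xi\| \qquad (n \geq 1). \]
By Propositions \ref{prop_periodic} and \ref{prop_torsion_locus}, only finitely many closed points contribute to the $\tau_n$, and each does so periodically. Proposition \ref{prop_moments} gives the limit. The error term follows from (\ref{eqn_ET}), with the sum cut off at $\log \|\xi\| / (2 \log c)$.
\end{proof}

\section{Elements of Iwasawa algebras}\label{sec_iwasawa}

Let $\Gamma$ be small. Put $N_n = [\Gamma : \Gamma_n]$, and let $\sigma_n$ be the regular representation of $\Gamma/\Gamma_n$ over $\Ql$. Let $\Lambda = \bbZ_l[[\Gamma]]$ and $R = \Ql \otimes \Lambda$. All the $R$-modules and maps we use are defined over $E \otimes \Lambda$ for some finite $E/\bbQ_l$. These rings are Noetherian domains, so $R$ has a skew field of fractions $D$.

We recall Lazard's description of $\Lambda$ (see \cite[Ch.~7]{DDMS99}, \cite[\S 3]{Ven02}). If $\gamma_j$ is an ordered basis of $\Gamma$ and $b_j = \gamma_j - 1$, each element is uniquely a series $\sum c_n b^n$. The function $w(\sum c_n b^n) = \min (v_l(c_n) + |n|)$ is a valuation on $\Lambda$, whose graded ring is a commutative polynomial ring over $\bbF_l$. By bilinearity the same formula defines a valuation on $R$ with $w(xy - yx) \geq w(x) + w(y) + 1$. So $D^\times$ is abelian modulo the normal subgroup $\{ z : w(z-1) \geq 1 \}$, and
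\begin{equation}\label{eqn_commutator} \Ql^\times \cap [D^\times, D^\times] \subset 1 + l \Zl. \end{equation}

If $P$ is a non-zero polynomial over a field $\bbF$, then counting the monomials not divisible by its leading monomial shows that
\begin{equation}\label{eqn_box} \dim \bbF[y_1, \dots, y_s]/(P, y_1^{a_1}, \dots, y_s^{a_s}) \leq \deg P \cdot a_1 \cdots a_s / \min_j a_j. \end{equation}
This gives a uniform version of a theorem of Harris \cite{Har79}.

\begin{proposition}\label{prop_harris}
Let $W \subset R$ be a finite-dimensional subspace. Then $\dim \ker \sigma_n(f) \ll_W N_n / l^n$ for all non-zero $f \in W$.
\end{proposition}
\begin{proof}
We may assume that $W = \Ql \otimes W'$, where $W' \subset \Lambda$ is a saturated $\bbZ_l$-submodule of finite rank. After scaling, $f$ reduces to a non-zero element of the finite-dimensional subspace $\overline{\bbF}_l \otimes W'$ of $\overline{\bbF}_l[[\Gamma]]$. Its lowest homogeneous term $P$ therefore has bounded degree. The graded module of $\overline{\bbF}_l[\Gamma/\Gamma_n]$ modulo the left ideal generated by $f$ is a quotient of $\overline{\bbF}_l[y_j]/(P, y_j^{l^n})$. Apply (\ref{eqn_box}).
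\end{proof}

The weight case of the next proposition was proved by Fu \cite{Fu24} for products of $\mathrm{SL}_2(\bbZ_l)$. Like his proof, ours combines a non-vanishing statement, related to the faithfulness of Verma modules \cite{AW14}, with a count modulo $l$.

\begin{proposition}\label{prop_rank}
Let $(V_i)$ be either of the sequences $(\sigma_i)$ and $(\xi_i)$.
\begin{enumerate}
\item For each matrix $A$ over $R$, we have $\rk V_i(A) = (\rk_D A + o(1)) \dim V_i$.
\item For a finitely presented $R$-module $Q$, we have $\dim V_i \otimes_R Q = (\rk Q + o(1)) \dim V_i$, and the higher $\operatorname{Tor}$ groups are negligible. For a bounded complex $K$ of finite free modules, $V_i \otimes_R H^m(K) \to H^m(V_i \otimes_R K)$ has negligible kernel and cokernel.
\end{enumerate}
\end{proposition}
\begin{proof}
The second part follows from the first, applied to free resolutions, and the $\operatorname{Tor}$ spectral sequence. By the Ore condition, a matrix can be diagonalized by elementary operations and by multiplying rows and columns by non-zero elements. So it suffices to show that $\ker V_i(f)$ is negligible for $0 \neq f \in R$. For $\sigma_i$ this is Proposition \ref{prop_harris}.

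Consider $\xi_i$. We may take $G$ simply connected, since $\Gamma$ lifts, and we may pass to subsequences. So assume that $\langle \lambda_i, \alpha^\vee \rangle$ is constant for $\alpha$ in a set $J$ of simple roots, and that for the other simple roots it tends to infinity and converges in $\bbZ_l$. The parabolic subgroup $P_J$ contains no simple factor of $G$.

We can also assume that the constant coordinates are zero. Indeed, $\xi_i \subset \eta \otimes \xi_i'$, where $\eta$ is fixed, $\xi'_i$ is of this special form, and $\dim \xi_i' \leq \dim \xi_i$. On $\eta \otimes \xi'_i$ the element $f$ acts by $\xi_i'(A)$, where $A$ is the matrix of $f$ on $\eta \otimes R$ with its diagonal action. That module is free, so $A$ is invertible over $D$.

Let $v$ be a highest weight vector of $\xi = \xi_i$. Let $\beta$ run over the roots of the unipotent radical of $P_J$, so that $\min k_\beta \to \infty$, and put $y_\beta = l e_{-\beta}$. An element $h \in G(\Zl)$ congruent to $1$ modulo $l^3$ factors as $\prod_\beta \exp(z_\beta(h) e_{-\beta}) \cdot b(h)$, where $z_\beta(h) \in l^3 \Zl$, and $b(h) \in P_J$ is congruent to $1$ modulo $l^3$. Scale $f$ to be an integral measure on $\Gamma$. For $g \in G(\Zl)$, put $f^g = \xi(g)^{-1} \xi(f) \xi(g)$. In multi-index notation,
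\[ f^g v = \sum_n c_n(g) y^n v, \qquad c_n(g) = \int_\Gamma \lambda_i(b(g^{-1} \gamma g)) \frac{z(g^{-1} \gamma g)^n}{n! \, l^{|n|}} \, f(d\gamma) \in l^{|n|} \Zl. \]

We first find a coefficient that stays away from zero. Let $E/\bbQ_l$ be finite with $\Gamma \subset G(E)$. As $G$ acts on $G/P_J$ with finite kernel, for some $s$ the points of $(G/P_J)^s$ with finite stabilizer form a non-empty open set. If $[E' : E] = s$, the tuples of conjugates of $\cO_{E'}$-points of the big cell are Zariski dense in $(G/P_J)^s$. An element of $\Gamma$ fixing a point fixes its conjugates, and $\Gamma$ is torsion-free. So some $g_0 P_J$, with $g_0 \in G(\cO_{E'})$, has trivial stabilizer in $\Gamma$.

The functions $z_\beta(g_0^{-1} \gamma g_0)$ then separate the points of $\Gamma$. By the non-archimedean Stone--Weierstrass theorem, polynomials in them are dense in the continuous functions. The functions $\lambda_i(b(g_0^{-1} \gamma g_0))$ converge uniformly to a nowhere vanishing function. As $f \neq 0$, some $c_{n_0}(g_0)$ has a non-zero limit. Let $a$ be an integer bounding its valuation for large $i$.

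Enlarge $E'$ so that $f$ is defined over it. Let $\cO$ be the ring of integers of its maximal unramified extension, with uniformizer $\varpi$, and let $\cL \subset \xi$ be the $\cO$-span of the $y^n v$. The $y_\beta$ preserve $\cL$ and commute modulo $l$. Thus $\cL/\varpi$ is a quotient of $\overline{\bbF}_l[y_\beta]/(y_\beta^{k_\beta+1})$. In any bounded range of depths, and for large $i$, $\xi$ agrees with the generalized Verma module, so the $y^n v$ form bases of the corresponding weight spaces of $\cL$.

Take $c \in \cO$ of largest valuation such that $f^g v \in c \cL$ for all $g \in G(\cO)$. Then $v_l(c) \leq a$. Choose $g$ with $c^{-1} f^g v \notin \varpi \cL$. The terms with $|n| > a$ vanish modulo $\varpi$, so $c^{-1} f^g v \equiv P(y) v$ for a non-zero polynomial $P$ over $\overline{\bbF}_l$ of degree at most $a$.

Let $\cW$ be the $\cO$-span of the $c^{-1} f^{h}$ for $h \in G(\cO)$. It is stable under conjugation by $\exp(x e_{-\beta})$ for $x \in \cO$. The residue field is infinite, so a Vandermonde argument gives $[e_{-\beta}, \cW] \subset \cW$, that is, $[y_\beta, \cW] \subset l \cW$. Since $\cW v \subset \cL$, induction on $|n|$ shows that $\cW$ preserves $\cL$ and commutes with the $y_\beta$ modulo $l$. Hence $c^{-1} f^g$ acts on $\cL/\varpi$ as multiplication by $P$. By (\ref{eqn_box}) and (\ref{eqn_weyl}), $\dim \ker \xi(f) \ll a \dim \xi / \min k_\beta$, as required.
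\end{proof}

\section{Frobenius eigenvalues in degree one}\label{sec_degree_one}

\begin{definition}\label{defn_fibred}
A \emph{base} for $\rho$ is a subfield $K_1 \subset K = k(U)$, algebraically closed in $K$ and of transcendence degree one over $k$, such that $\rho$ has finite image on the kernel of the map of absolute Galois groups $\Gal_K \to \Gal_{K_1}$. We say that $\rho$ is \emph{fibred} if it has a base.
\end{definition}

\begin{proposition}\label{prop_base}
A base is unique, and is defined over $\bbF_q$. If $\rho$ becomes fibred over a finite extension $K'$ of $K$, then it is fibred.
\end{proposition}
\begin{proof}
Distinct bases $K_1, K_2$ would be algebraically independent, so $\Gal_K \to \Gal_{K_1} \times \Gal_{K_2}$ would have open image. The product of the two kernels would be open, and $\rho$ would have finite image. This proves uniqueness, and hence stability under $\Gal(k/\bbF_q)$. For the last claim we may take $K'/K$ normal. The base $K_1' \subset K'$ is stable under $\operatorname{Aut}(K'/K)$, so $K_1' \cap K$ has transcendence degree one and is a base.
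\end{proof}

We often use the following d\'evissage. A lisse sheaf with pro-$l$ monodromy has a lattice whose reductions are successive extensions of the constant sheaf $\bbF_l$. Its Betti numbers, with or without supports, are therefore at most its rank times those of $\bbF_l$.

Let $U' \to U$ be an alteration on which $\rho$ takes values in a small subgroup. Suppose that $U'$ is the complement of a strict normal crossings divisor in a smooth projective variety $\oY$. Such alterations exist \cite{dJ96}. Let $j : Y \hookrightarrow \oY$ be the complement of those components of the divisor along which $\rho$ is ramified. By purity of the branch locus, $\rho$ extends to $Y$. We call $(\oY, Y)$ a \emph{good pair}.

\begin{proposition}\label{prop_boundary}
For a good pair, the restrictions of the $R^b j_\ast \cF_{\xi_i}$ to $\oY - Y$ have negligible stalks and negligible cohomology.
\end{proposition}
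\begin{proof}
A stalk is $H^b(\bbZ_l^a, \xi_i)$, where each generator acts through a non-trivial element of a torsion-free group. It is negligible by Proposition \ref{prop_characters} and the Hochschild--Serre spectral sequence. On each stratum of the boundary the $R^b j_\ast \bbF_l$ are constant, so $R^b j_\ast \cF_{\xi_i}$ is lisse there with pro-$l$ monodromy. Apply d\'evissage.
\end{proof}

Until the end of Proposition \ref{prop_vanishing}, assume that $\rho$ is not fibred. Fix a good pair, and a small normal subgroup $\Gamma$ of $\rho(\pi_1(Y))$. Let $Y(n) \to Y$ be the \'etale cover defined by $\Gamma_n$, and $\oY(n)$ the normalization of $\oY$ in it. After enlarging $\bbF_q$, all these varieties and their $\Gamma$-actions are defined over $\bbF_q$. The group $H^1(\oY(n))$ is that of the Albanese variety. So Frobenius acts semi-simply on it, and its set $\mathbf{a}_n$ of distinct eigenvalues consists of Weil $q$-integers of weight one.

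The next statement is of Castelnuovo--de Franchis type, and we prove it by the deformation method of Green and Lazarsfeld \cite{GL87}. We use Weissauer's vanishing theorem (\cite{Wei16}, with the terminology of \cite{KW15}): \emph{let $\mathcal{P}$ be a perverse sheaf on an abelian variety $B$, both defined over a finite field. There are finitely many non-zero abelian subvarieties $B_j \subset B$ and characters $\chi_j$ of $\pi_1(B_j)$ such that $H^m(B, \mathcal{P} \otimes \chi) = 0$ for all $m \neq 0$ and all continuous characters $\chi$ of $\pi_1(B)$ which restrict to none of the $\chi_j$.}

\begin{proposition}\label{prop_cup}
Fix $m$ and a Frobenius eigenvector $0 \neq v \in H^1(\oY(m))$. The kernel of $v \cup {} : H^1(\oY(n)) \to H^2(\oY(n))$ has dimension $\kappa_n = o(N_n)$.
\end{proposition}
\begin{proof}
Put $Z = \oY(n)$. View $v$ as an additive character of the fundamental group. Scale it so that $\chi_s = \exp(sv)$ takes values in $\cO_E[[s]]^\times$, for a finite $E/\bbQ_l$. We first show that for every value $s \in l\cO_E$,
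\begin{equation}\label{eqn_deform} h^1(Z, \chi_s) \geq \kappa_n - 1. \end{equation}
Let Frobenius act on the variable $s$ so as to fix $sv$. Then $s$ has weight $-1$, and Frobenius acts on the cohomology of $\chi_s \bmod s^r$, with $l$ inverted. The obstruction to lifting a class in $H^1$ from $s^r$ to $s^{r+1}$ lies in $H^2(Z) s^r$, which has weights at most $2-r$. For $r = 1$ the obstruction is the cup product with $sv$. For $r \geq 2$ it vanishes on classes of weight one. So the whole kernel of $v \cup {}$ lifts to the $E[[s]]$-module $H^1(Z, \chi_s)$. The torsion submodule of this module is cyclic, since its $s$-torsion is a quotient of $H^0(Z)$. Its rank is thus at least $\kappa_n - 1$, and semicontinuity gives (\ref{eqn_deform}).

Choose a map $f : \oY(m) \to B$ to an abelian variety of least dimension such that $v = f^\ast v_B$ for some $v_B \in H^1(B)$. Rescaling, we regard $\chi_s$ as a character of $\pi_1(B)$. By minimality, $v_B$ is non-zero on every non-zero abelian subvariety, so the $\chi_s$ have pairwise distinct restrictions to each of them.

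Suppose that the image of $f$ has dimension at least $2$. Let $Z' \to Z$ be a smooth projective alteration, of dimension $d$, and let $f' : Z' \to B$ be the induced map. Then $\dim Z' \times_B Z' \leq 2d-2$, so $Rf'_\ast \Ql$ lies in perverse degrees at least $2$. By Weissauer's theorem, $H^1(Z', \chi_s) = 0$ for all but finitely many $s$. As $Z$ is normal, $H^1(Z, \chi_s)$ embeds in this group. Hence $\kappa_n \leq 1$.

Otherwise the image is a curve. Then $\chi_s$ is pulled back along a map $g : Y' \to C$ with connected fibres, from a dense open subset of $Y(m)$ to a smooth curve. Shrink $C$ so that the $R^b g_\ast \bbF_l$ are lisse and commute with base change \cite[Th.~finitude]{Del77}. By d\'evissage, the same holds for every lisse sheaf with pro-$l$ monodromy. Let $\cV_n$ be the sheaf on $Y'$ given by the regular representation of $\Gamma_m/\Gamma_n$. Then
\[ h^1(Z, \chi_s) \leq h^1(Y', \cV_n \otimes \chi_s) \leq h^1(C, g_\ast \cV_n \otimes \chi_s) + h^0(C, R^1 g_\ast \cV_n \otimes \chi_s). \]
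The last term vanishes for all but finitely many $s$. By Proposition \ref{prop_base}, the monodromy group $\Gamma'$ of the geometric generic fibre is infinite. So $g_\ast \cV_n$ has rank $[\Gamma_m : \Gamma' \Gamma_n] = o(N_n)$, and d\'evissage bounds the other term by $o(N_n)$, uniformly in $s$.
\end{proof}

\begin{proposition}\label{prop_vanishing}
If $\rho$ is not fibred, then $IH^1(X, \cF_{\xi_i})$ is negligible.
\end{proposition}
\begin{proof}
This group embeds in $IH^1(\oY, \cF_{\xi_i}) \subset H^1(Y, \cF_{\xi_i})$. By Proposition \ref{prop_boundary}, it suffices to treat $H^1_c(Y, \cF_{\xi_i})$, which embeds in $H^1_c(Y(0), \cF_{\xi_i})$. There is a perfect complex $K$ of $\Lambda$-modules such that $V \otimes_\Lambda K$ computes the compactly supported cohomology of $Y(0)$ with coefficients in any representation $V$ of $\Gamma$ \cite[Rapport]{Del77}. Put
\[ Q^b = \Ql \otimes H^b(K) = \Ql \otimes \varprojlim_n H^b_c(Y(n), \bbZ_l). \]
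Frobenius acts on $Q^b$ by an $R$-linear automorphism $t$. By Proposition \ref{prop_rank}, it is enough to show that $Q^1$ has rank zero. Suppose that it does not. The map
\begin{equation}\label{eqn_specialize} \sigma_n \otimes_R Q^1 \to H^1_c(Y(n)) \to H^1(\oY(n)) \end{equation}
has negligible kernel. For the first arrow this is Proposition \ref{prop_rank}. For the second, the boundary of $Y(n)$ has $o(N_n)$ components, because the inertia groups are infinite.

Let $M$ be a simple $D[t]$-submodule of $D \otimes_R Q^1$. Let $D_m \subset D$ be the skew field attached to $\Gamma_m$, so that $D$ is a crossed product of $D_m$ by $\Gamma/\Gamma_m$. By Clifford's theorem, $M$ is semi-simple over $D_m[t]$. The classes of its simple constituents form a single $\Gamma$-orbit $\Omega_m$, and all have the same dimension and multiplicity. Given a character $\chi$ of $\Gamma_m$ of finite order and $u \in \Ql^\times$, we twist $D_m[t]$-modules by $(\chi, u)$, multiplying the action of $\Gamma_m$ by $\chi$ and that of $t$ by $u$. We abbreviate $(1, u)$ to $u$.

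\emph{Step 1: many twists of $M$ embed in one module.} The group $\Gamma_m/\Gamma_{2m}$ is abelian, and $\Gamma$-isomorphic to $l^m L / l^{2m} L$. Let $\cA$ be the set of joint eigenvalues $(\chi, a)$ of $\Gamma_m$ and $t$ on $H^1(\oY(2m))$. It is $\Gamma$-stable and projects onto $\mathbf{a}_{2m}$. Let $v$ be a joint eigenvector. By the projection formula, cup product with $v$ maps the twist of $Q^1$ by $(\chi, a)$ to $Q^2$, compatibly with $\Gamma_m$ and $t$. Its kernel has rank zero. Otherwise, by Proposition \ref{prop_rank} for $\Gamma_{2m}$, the kernel would have image of dimension $\gg_m N_n$ under (\ref{eqn_specialize}), contradicting Proposition \ref{prop_cup}.

So the twist of $M$ by each element of $\cA$ embeds in $D \otimes_R Q^2$ over $D_m[t]$. Counting dimensions over $D_m$ gives
\begin{equation}\label{eqn_doubling} |\cA \Omega_m| \leq c \, |\Omega_m|, \end{equation}
where $c = \rk Q^2 / \dim_D M$ does not depend on $m$.

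\emph{Step 2: $M$ has few self-twists.} Let $T_m = \{ u \in \Ql^\times : u \Omega_m = \Omega_m \}$. We claim that $|T_m| \ll l^m$.

Let $u \in T_0$, so that $M$ is isomorphic to its twist by $u$. Clearing denominators gives an $R[t]$-module $Q'$ of positive rank such that both $Q'$ and its twist by $u$ embed in $Q^1$ modulo torsion. By Proposition \ref{prop_rank} and (\ref{eqn_specialize}), all but $o(N_n)$ of the eigenvalues $a$ of $t$ on $\sigma_n \otimes_R Q'$ satisfy $a \in \mathbf{a}_n$ and $ua \in \mathbf{a}_n$. Such an $a$ exists for large $n$. Hence $qu = (ua)(q/a)$ is an algebraic integer, and all conjugates of $u$ have absolute value $1$. The same holds for every power of $u$, so $u$ is integral, and is a root of unity. Moreover $t$ and $ut$ are conjugate $D$-linear automorphisms of $M$. Taking Dieudonn\'e determinants gives $u^{\dim_D M} \in [D^\times, D^\times]$. By (\ref{eqn_commutator}), $u^{\dim_D M} = \pm 1$. Thus $T_0$ is finite.

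Now let $u \in T_{m+1}$. The finite abelian group $\Gamma_m/\Gamma_{m+1}$ acts on the non-zero space of $D_{m+1}[t]$-linear maps from the twist of $M$ by $u$ to $M$. An eigenvector gives a character $\chi$ of this group such that $(\chi, u)\Omega_m$ meets $\Omega_m$. As $\chi$ is $\Gamma$-invariant, both sets are $\Gamma$-orbits, so they are equal. Since $\chi^l = 1$, we get $u^l \in T_m$. The claim follows.

\emph{Step 3: there are few distinct eigenvalues.} Take $\gamma_1, \dots, \gamma_r$ as in Proposition \ref{prop_zero_sum}. If $(\chi, a) \in \cA$, the product of its conjugates by the $\gamma_j$ is $(1, a^r)$. So the product set $\cA^r$ contains $a^r$ for each $a \in \mathbf{a}_{2m}$.

Pl\"unnecke's inequality \cite{Pet12} states that if finite non-empty subsets of an abelian group satisfy $|\cA \Omega| \leq c |\Omega|$, then $|\cA^r \Omega'| \leq c^r |\Omega'|$ for some non-empty $\Omega' \subset \Omega$. The bound (\ref{eqn_doubling}) holds for the non-empty intersection of $\Omega_m$ with some orbit of the group of twists, and this orbit can be identified with a quotient group. We obtain a non-empty $\Omega' \subset \Omega_m$ with $|\cA^r \Omega'| \leq c^r |\Omega'|$.

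The sets $u\Omega_m$ are $\Gamma$-orbits, so the sets $u\Omega'$ are disjoint for $u$ in distinct cosets of $T_m$. The numbers $a^r$ therefore lie in at most $c^r$ cosets, and
\begin{equation}\label{eqn_few} |\mathbf{a}_{2m}| \leq r c^r |T_m| \ll l^m. \end{equation}

\emph{Step 4: the multiplicities are too small.} By Noetherianity, $Q^1$ has finitely many generators, killed respectively by monic polynomials $f_j \in \Lambda[t]$. For $a \in \Ql$, the module $Q^1/(t-a)Q^1$ is a quotient of $\bigoplus_j R/R f_j(a)$. The $f_j(a)$ lie in a fixed finite-dimensional space, and are non-zero for $a$ outside a finite set. For such $a$, Proposition \ref{prop_harris} shows that the $a$-eigenspace in the image of (\ref{eqn_specialize}) has dimension $O(N_n/l^n)$, uniformly in $a$.

Each of the finitely many remaining $a$ has multiplicity $o(N_n)$ in $H^1(\oY(n))$, by an argument from \cite{TV97, Ser97}. By Bertini's theorem there is a smooth curve $C \subset Y(0)$ such that $H^1(Y(0), \bbF_l) \to H^1(C, \bbF_l)$ is injective. Then $\pi_1(C)$ surjects onto the maximal pro-$l$ quotient of $\pi_1(Y(0))$. So $H^1(\oY(n))$ embeds in $H^1(C(n))$, where $C(n)$ is the smooth completion of the preimage of $C$. These curves are connected, have genus $O(N_n)$, and are defined over one finite field. Let $\nu$ be a weak limit point of their eigenvalue measures on $S^1$, divided by $N_n$. Point counts are non-negative, so $\nu(z^j) \leq 0$ for $j \geq 1$. Integrating the Fej\'er kernel gives $2\sum_{j \geq 1} |\nu(z^j)| \leq \nu(1)$. So $\nu$ has no atoms, as required.

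Taking $n = 2m$ and using (\ref{eqn_few}), we find that the image of (\ref{eqn_specialize}) has dimension $O(l^m N_{2m}/l^{2m}) + o(N_{2m}) = o(N_{2m})$. This contradicts $\rk Q^1 > 0$.
\end{proof}

Suppose now that $\rho$ is fibred. After shrinking $U_0$, the base gives a smooth surjection $g : U_0 \to C_0$ onto a smooth curve, with geometrically connected fibres. The monodromy group $Z_1$ of the geometric generic fibre is finite and normal in $\Pi$, hence central in $G$. Modulo $Z_1$, the homomorphism $\rho_0$ descends to $\pi_1(C_0)$.

\begin{theorem}\label{thm_degree_one}
Let $d = \dim X$. The measures $\nu^1_{\xi_i} = \nu^{2d-1}_{\xi_i}$ converge. If $\rho$ is fibred and $\omega|_{Z_1} = 1$, the limit is the non-zero measure given by Theorem \ref{thm_curves} for $\pi_1(C_0) \to G/Z_1$. Otherwise the limit is zero.
\end{theorem}
\begin{proof}
The equality of measures is the hard Lefschetz theorem. By Proposition \ref{prop_vanishing} we may assume that $\rho$ is fibred. Given $\xi$, shrink $C$ so that $R^1 g_\ast \cF_\xi$ is lisse, and consider
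\[ 0 \to H^1(C, g_\ast \cF_\xi) \to H^1(U, \cF_\xi) \to H^0(C, R^1 g_\ast \cF_\xi). \]
On the cover of $U$ defined by a small subgroup, $\rho$ itself descends to the base. Let $\Phi$ be the geometric generic fibre of this cover over its base. The generic stalk of $R^1 g_\ast \cF_\xi$ embeds in $\xi \otimes H^1(\Phi)$, equivariantly for an open subgroup of $\Gal_{k(C)}$ which acts irreducibly on $\xi$. So the last term vanishes once $\dim \xi > h^1(\Phi)$. The sheaf $g_\ast \cF_\xi$ is zero if $\omega|_{Z_1} \neq 1$, and is otherwise the sheaf attached to $\xi$ on $C$. Taking weight one parts proves the theorem.
\end{proof}

\section{Frobenius eigenvalues on surfaces}\label{sec_surfaces}

\begin{theorem}\label{thm_surfaces}
Let $X$ be a surface. Then $\nu^m_{\xi_i}$ converges for every $m$. The limit $\nu^2$ is the sum of a rational density and finitely many atoms at roots of unity. If $U = X$, then $\nu^2(1) = \chi(X) + 2\nu^1(1)$.
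\end{theorem}
\begin{proof}
The groups in degrees $0$ and $4$ vanish, so by Theorem \ref{thm_degree_one} only $m = 2$ remains. The formula for the mass will follow from $\chi(X, \cF_\xi) = \chi(X) \dim \xi$, which holds when $U = X$ \cite{Ill81}.

Let $\Gamma \subset \Pi$ be small and normal, and put $\Delta = \Pi/\Gamma$. Normalize $X_0$ in the corresponding $\Delta$-cover of $U_0$. Equivariant resolution of surfaces gives a good pair $(\oY_0, Y_0)$, possibly geometrically disconnected, with an action of $\Delta$ and an invariant map $\pi : \oY_0 \to X_0$. Let $W_0 = Y_0/\Delta$, and let $\cG_\xi$ be the sheaf of $\Delta$-invariants in the direct image of $\cF_\xi$ on $W$. Let $E \subset \oY$ be the union of the curves contracted by $\pi$, and let $E' \subset W$ be the image of $E \cap Y$.

Let $IC$ be the intersection complex of $\cF_\xi$ on $\oY$, placed so that its cohomology sheaves are $j_\ast \cF_\xi$ in degree $0$ and a punctual subsheaf of $R^1 j_\ast \cF_\xi$ in degree $1$. By the decomposition theorem, $(R\pi_\ast IC)^\Delta$ is the sum of the intersection complex on $X$ and a complex supported on $\pi(E)$. In degrees $m \geq 2$ the cohomology of the latter is $H^m(E, IC)^\Delta$, which vanishes for $m > 2$. By duality the latter complex is concentrated in degree $2$. Proposition \ref{prop_boundary} allows us to replace $IC$ by $j_! \cF_\xi$ up to negligible groups, whose eigenvalues have absolute value at most $q^2$. For each $n \geq 0$ we obtain
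\begin{equation}\label{eqn_main}
q^n \nu^2_{\xi_i}(z^n) = A_i(n) - B_i(n) + (q^{n/2} + q^{3n/2}) \nu^1_{\xi_i}(z^n) + o(1),
\end{equation}
where
\[ A_i(n) = \sum_m (-1)^m \frac{\tr(\Frob_q^n \mid H^m_c(W, \cG_{\xi_i}))}{\dim \xi_i}, \quad B_i(n) = \frac{\tr(\Frob_q^n \mid H^2_c(E', \cG_{\xi_i}))}{\dim \xi_i}. \]
Call a function of $n \geq 1$ \emph{admissible} if it is a finite sum $\sum c_j \beta_j^n$ in which each $\beta_j$ of absolute value $q$ is $q$ times a root of unity. By Proposition \ref{prop_moments}, it suffices to show that each term on the right of (\ref{eqn_main}) converges for all $n \geq 0$, with a limit that is admissible for $n \geq 1$. For the third term this follows from Theorems \ref{thm_curves} and \ref{thm_degree_one}.

Partition $W_0$ into smooth connected strata, compatibly with $E'$, so that over each stratum $Y_0 \to W_0$ is \'etale up to a universal homeomorphism. Each stratum $S_0$ has an inertia group $I \subset \Pi$. It is finite, since $\rho$ is unramified on $Y$. For every representation $\xi$ of $G$, the sheaf $\cG_\xi|_{S_0}$ is attached to $\xi^I$ by a fixed homomorphism $\pi_1(S_0) \to N_\Pi(I)/I$. A point $w \in S_0(\bbF_{q^n})$ has a Frobenius coset $g_w I$. The $|\Delta|^{\text{th}}$ power of each of its elements is a Frobenius element on $Y_0$, so these elements are unitary.

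\emph{The term $B_i(n)$.} It is a sum over the one-dimensional strata $S_0$ in $E'$. Let $\bbF_{q^a}$ be the field of constants of $S_0$, and let $J \subset N_\Pi(I)$ be the preimage of its geometric monodromy group. Each geometric component contributes the coinvariants $(\xi_i)_J(-1)$. If $J$ is infinite, they are negligible. If $J$ is finite, the trace is zero unless $a \mid n$. In that case it is $a q^n$ times the mean of $\tr \xi_i$ on $g^{n/a} J$, for a fixed $g$ normalizing $J$. A power of $g$ is a Frobenius element on $Y_0$, so these cosets consist of unitary elements. By (\ref{eqn_phi}) and Proposition \ref{prop_periodic}, the limit exists and is admissible.

\emph{The term $A_i(0)$.} We follow \cite{Ill81}. The compact group $N_\Pi(I)/I$ has an open normal pro-$l$ subgroup. For a representation $V$ of it, $\chi_c(S, V)$ is an additive function of the semi-simplified reduction of $V$, and that reduction factors through a fixed finite quotient. By Brauer theory, $\chi_c(S, V)$ is a fixed linear combination of the traces on $V$ of finitely many elements of finite order. Take $V = \xi_i^I$. Then $\chi_c(W, \cG_{\xi_i})$ is a fixed linear combination of values of $\tr \xi_i$ at elements of finite order, and (\ref{eqn_phi}) gives convergence.

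\emph{The term $A_i(n)$ for $n \geq 1$.} By the Lefschetz formula and (\ref{eqn_phi}), it converges to
\[ A(n) = \sum_{w \in W_0(\bbF_{q^n})} \big( \text{the mean of } \varphi \text{ on } g_w I \big). \]
This completes the proof that $\nu^2$ exists. It remains to show that $A(n)$ is admissible. Apply Proposition \ref{prop_torsion_locus} to $Y_0$, and let $Z_0 \subset W_0$ be the image of the resulting closed set. It has dimension at most one, and only its points contribute to $A(n)$. The elements of the Frobenius cosets on $Z_0$ have semi-simple parts of bounded order, which lie in finitely many conjugacy classes of $G$. On these elements $\varphi$ therefore agrees with a finite linear combination $\sum_\eta c_\eta \tr \eta$ of characters of $G$. A second use of the Lefschetz formula gives
\[ A(n) = \sum_\eta c_\eta \sum_m (-1)^m \tr(\Frob_q^n \mid H^m_c(Z, \cG_\eta)). \]
The Frobenius eigenvalues on the stalks of $\cG_\eta|_Z$ are roots of unity. So eigenvalues of absolute value $q$ occur only for $m = 2$, and are $q$ times roots of unity. Thus $A(n)$ is admissible.
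\end{proof}

\section{Application to elliptic and hyperelliptic curves}\label{sec_examples}

Let $p$ be odd and $\omega = 1$. For the Legendre family over $\bbF_p$ we have $e = 1$, while $\tau_n$ is $(p-1)/2$ for even $n$ and $0$ for odd $n$ \cite[\S 5]{Tho15}. Theorem \ref{thm_curves} gives
\[ F(e^{i\theta}) = 1 - (p-1) \sum_{n \geq 1} p^{-n} \cos 2n\theta, \]
which is Serre's measure. (The minus sign is missing from the corresponding formulas in the preprint version of \cite{Tho15}.)

Now work over $\bbF_{p^2}$. On the product of two Legendre lines, with $G = \mathrm{SL}_2 \times \mathrm{SL}_2$, the measure $\nu^2$ is a convolution square. Blowing up a point with two supersingular coordinates adds the atom $\delta_1$. On the other hand, if $X = C \times \bbP^1$ and $\rho$ comes from $C$, then $IH^2 = 0$.

For an example that is not a product, let $f \in \bbF_q[x]$ be squarefree of degree $2g \geq 4$, and consider the curves
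\[ y^2 = f(x)(x-a)(x-b). \]
Their first cohomology has geometric monodromy group $\mathrm{Sp}_{2g}$ \cite[Theorem 10.1.16]{KS99}. We take $G = \mathrm{PSp}_{2g}$. Then $\rho$ is defined on the space $U$ of pairs of distinct points of $\bbP^1 - \{ f = 0 \}$, and $\chi(U) = (2g-1)(2g-2)$. Let $X$ be the blow-up of $\bbP^1 \times \bbP^1$ at the $2g$ points $(a, a)$ with $f(a) = 0$.

The boundary has normal crossings and the ramification is tame. The local monodromy has order two along the exceptional curves, and is infinite along the other components. Each exceptional curve meets three other components. By Propositions \ref{prop_characters} and \ref{prop_boundary}, the Euler characteristic divided by $\dim \xi_i$ tends to $(2g-1)(2g-2) - g > 0$. Hence $\nu^2 \neq 0$. The eigenvalues of $q^{-1} \Frob_q$ on $IH^2(X, \cF_{\xi_i})$ therefore become equidistributed, for one and the same measure, along every sequence of distinct irreducible representations of $\mathrm{PSp}_{2g}$.

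\end{document}
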